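\documentclass[oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\square}
\newcommand{\D}{\lozenge}
\newcommand{\IGL}{\mathsf{IGL}}
\newcommand{\IGrz}{\mathsf{IGrz}}
\newcommand{\IKf}{\mathsf{IK4}}
\newcommand{\ISf}{\mathsf{IS4}}
\newcommand{\gl}{\mathsf{gl}}
\newcommand{\grz}{\mathsf{grz}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title{Intuitionistic G\"odel--L\"ob and Grzegorczyk logics are decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

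\begin{abstract}
The intuitionistic G\"odel--L\"ob logic $\IGL$ of Das, van der Giessen, and Marin has both modalities $\B$ and $\D$, and is defined by a well-foundedness condition on birelational frames. Several complete calculi for it are known. We prove that $\IGL$ has the finite model property and is decidable. We also prove that the splitting translation embeds $\ISf+\grz$ fully and faithfully into $\IGL$. Thus the intuitionistic Grzegorczyk logic is finitely axiomatizable, has the finite model property, and is decidable. The proofs use a selective filtration in which maximal witnesses are chosen along the composite of the two relations of a frame.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical case}

The provability logic $\mathsf{GL}$ and Grzegorczyk's logic $\mathsf{Grz}$ are obtained by adding to $\mathsf{K4}$ and $\mathsf{S4}$, respectively, the axioms
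\[
\gl:=\B(\B p\to p)\to\B p,\qquad \grz:=\B(\B(p\to\B p)\to p)\to p.
\]
The first is the logic of finite strict partial orders and the second is the logic of finite partial orders, so both are decidable. One proves this by selecting witnesses that are maximal, a technique developed in general form by Fine \cite{Fine}; see \cite{CZ}. By a theorem of Goldblatt \cite{Goldblatt}, Boolos \cite{Boolos}, and Kuznetsov and Muravitsky \cite{KM}, the splitting translation, which reads $\B\varphi$ as $\varphi\wedge\B\varphi$, is a full and faithful embedding of $\mathsf{Grz}$ into $\mathsf{GL}$.

\subsection{Monadic case}

Both the selection and the embedding become delicate when frames carry a second relation that interacts with the first. Esakia observed that splitting is not faithful between the monadic extensions of $\mathsf{Grz}$ and $\mathsf{GL}$. Bezhanishvili, Brantley, and Ilin \cite{BBI} showed that adding Casari's formula restores faithfulness.

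The obstacle in their finite model constructions is that a suitably maximal witness need not be accessible along the relation for which it is required. They look for it along the composite $Q$ of the two relations, inside a definable set that records what has to be preserved, and then declare it to be a successor in the new frame. We will apply this idea to a different problem.

\subsection{Intuitionistic case}

Frames with two interacting relations also provide the semantics of the intuitionistic modal logics of Fischer Servi \cite{FS} and Simpson \cite{Simpson}. Grefe \cite{Grefe} proved the finite model property for the basic logic $\mathsf{IK}$. Its transitive extensions $\IKf$ and $\ISf$, whose decidability was left open in \cite{Simpson}, were settled only recently. Decidability and the finite model property were obtained by proof search in \cite{GKMMS,GKMS}. Piazza \cite{Piazza} gave a decision procedure for $\IKf$ based on Kruskal's theorem, and Fern\'andez-Duque \cite{FD} proved the finite model property of $\IKf$ by extending Fine's method.

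The G\"odel--L\"ob logic $\IGL$ of this family was introduced by Das, van der Giessen, and Marin \cite{DGM}. It is the logic of the transitive frames $(W,\le,R)$ that have no infinite path alternating between $\le$ and $R$. They characterized it by non-wellfounded proofs. Aguilera and Pacheco \cite{AP} gave a cyclic calculus, and Fern\'andez-Duque \cite{FD} a complete Hilbert calculus. An intuitionistic Grzegorczyk logic, related to $\IGL$ by splitting, has been given a cyclic calculus in \cite{UL}. To our knowledge, the finite model property and decidability have not been established for either logic.

There are two difficulties. An $R$-maximal witness may acquire $R$-successors when we move up along $\le$, so the classical selection does not bound the length of $R$-chains. And a repeating chain cannot be closed into a cycle, as it can for $\IKf$, because frames for $\IGL$ have no $R$-cycles.

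\subsection{Main contribution and organization}

Let $\varphi^s$ be the splitting translation of $\varphi$, in which $\D\psi$ is read as $\psi\vee\D\psi$, and let $\IGrz=\{\varphi\mid\varphi^s\in\IGL\}$. We prove:

\begin{theorem*}
The logics $\IGL$ and $\IGrz$ have the finite model property and are decidable. Moreover,
\[
\ISf+\grz\vdash\varphi\quad\text{iff}\quad\varphi^s\in\IGL\quad\text{iff}\quad\IKf+\gl\vdash\varphi^s.
\]
\end{theorem*}

The argument also shows that $\IGL=\IKf+\gl$. Priority for a Hilbert-style axiomatization of $\IGL$ belongs to \cite{FD}, which is the closest earlier work; our proof does not depend on it.

Our finite models are assembled from finite labeled trees. As in \cite{BBI}, an edge of such a tree may come from $Q$ and not from $R$. The new ingredient is a way of letting the branches of a tree develop independently, each within its own finite family of trees. We return to the original model only when doing so strictly decreases a well-founded measure. Well-foundedness comes from Kruskal's theorem, whose use for two-dimensional modal logics we take from Gabelaia, Kurucz, Wolter, and Zakharyaschev \cite{GKWZ}. We do not obtain a primitive recursive bound on the size of the models.

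Section~\ref{sec:prelim} recalls the syntax and semantics. Section~\ref{sec:logics} discusses splitting and maximal points, and reduces the characterization of the two logics to two statements about finite models. Section~\ref{sec:construction} develops the construction common to both. Sections~\ref{sec:IGL} and~\ref{sec:IGrz} prove that it terminates for $\IGL$ and $\IGrz$, respectively.

\section{Intuitionistic modal logics}\label{sec:prelim}

Formulas are built from propositional letters using $\bot,\wedge,\vee,\to,\B,\D$. Empty conjunctions and disjunctions are $\top$ and $\bot$.

\begin{defn}
A \emph{logic} is a set of formulas that is closed under substitution, modus ponens, and $\B$-necessitation, and contains the intuitionistic tautologies together with
\begin{gather*}
\B(p\to q)\to(\B p\to\B q),\qquad \B(p\to q)\to(\D p\to\D q),\qquad\neg\D\bot,\\
\D(p\vee q)\to\D p\vee\D q,\qquad(\D p\to\B q)\to\B(p\to q).
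\end{gather*}
The least logic is $\mathsf{IK}$. Adding $\B p\to\B\B p$ and $\D\D p\to\D p$ gives $\IKf$, and further adding $\B p\to p$ and $p\to\D p$ gives $\ISf$.
\end{defn}

We only need transitive frames, so we make transitivity part of the definition.

\begin{defn}
A \emph{frame} is a triple $\mathfrak F=(W,\le,R)$, where $\le$ is a partial order on $W\neq\varnothing$ and $R$ is a transitive relation on $W$ such that:
\begin{itemize}
\item[(F1)] if $xRy\le y'$, then $x\le x'Ry'$ for some $x'$;
\item[(F2)] if $xRy$ and $x\le x'$, then $x'Ry'$ for some $y'\ge y$.
\end{itemize}
The frame is \emph{reflexive} if $R$ is. We write $xQy$ if $x\le x'Ry$ for some $x'$, and denote by $R(x)$ and $Q(x)$ the sets of $R$- and $Q$-successors of $x$.
\end{defn}

A \emph{model} is a frame with a valuation of the letters in $\le$-upsets. The connectives are interpreted intuitionistically, and
\begin{align*}
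x\vDash\B\varphi\quad&\text{iff}\quad y\vDash\varphi\text{ for all }y\in Q(x);\\
x\vDash\D\varphi\quad&\text{iff}\quad y\vDash\varphi\text{ for some }y\in R(x).
\end{align*}
Truth of every formula persists along $\le$. A set $X\subseteq W$ \emph{refutes} $\varphi$ if $x\not\vDash\varphi$ for some $x\in X$.

By (F1) and transitivity of $R$, each of $xQyQz$, $x\le yQz$, and $xQy\le z$ implies $xQz$. We use this without further mention. Call $X\subseteq W$ a \emph{cone} if it is closed under $\le$- and $R$-successors. The sets $Q(x)$ and $\{x\mid x\vDash\B\varphi\}$ are cones, and so are intersections of cones.

The next result consists of soundness and the canonical model theorem.

\begin{theorem}[\cite{FS}; see {\cite[\S3.3]{Simpson}}]\label{thm:canonical}
\begin{enumerate}
\item[]
\item $\IKf$ is valid in all frames, and $\ISf$ is valid in all reflexive frames.
\item For each logic $L\supseteq\IKf$ there is a model in which the formulas true at all points are exactly the members of $L$. If $L\supseteq\ISf$, this model is reflexive.
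\end{enumerate}
\end{theorem}

\section{The logics $\IGL$ and $\IGrz$}\label{sec:logics}

\subsection{Splitting translation}

\begin{defn}[\cite{DGM}]
An \emph{$\IGL$-frame} is a frame with no infinite sequence $x_0Qx_1Qx_2\cdots$. The logic $\IGL$ consists of the formulas valid in all $\IGL$-frames.
\end{defn}

The translation $(-)^s$ fixes the letters, commutes with the intuitionistic connectives, and satisfies
\[
(\B\varphi)^s=\varphi^s\wedge\B\varphi^s,\qquad(\D\varphi)^s=\varphi^s\vee\D\varphi^s.
\]
Let $\mathfrak F^r$ be obtained from a frame $\mathfrak F$ by replacing $R$ with its reflexive closure. Then $\mathfrak F^r$ is a reflexive frame, and its composite relation $Q^r$ is the union of $\le$ and $Q$. Induction on $\varphi$, using persistence, shows that under any valuation
\begin{equation}\label{eq:split}
(\mathfrak F^r,x)\vDash\varphi\quad\text{iff}\quad(\mathfrak F,x)\vDash\varphi^s.
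\end{equation}
So $\IGrz$ is the logic of the reflexive closures of $\IGL$-frames.

\begin{lem}\label{lem:sound}
If $\mathfrak F$ is an $\IGL$-frame, then $\gl$ is valid in $\mathfrak F$ and $\grz$ is valid in $\mathfrak F^r$.
\end{lem}

\begin{proof}
If $x\not\vDash\B p$ in $\mathfrak F$, take $y\in Q(x)$ that is $Q$-maximal among the points refuting $p$. Then $y\vDash\B p$, so $x\not\vDash\B(\B p\to p)$.

If $x\not\vDash p$ in $\mathfrak F^r$, take such a maximal point $y$ in $\{x\}\cup Q(x)$. Then $p$ is true throughout $Q(y)$. For $z\in Q^r(y)$ we have $Q(z)\subseteq Q(y)$, so $z\vDash p$ implies $z\vDash\B p$. Therefore $y\vDash\B(p\to\B p)$, and $x$ refutes the antecedent of $\grz$.
\end{proof}

\subsection{Maximal points}

\begin{defn}
A \emph{L\"ob model} is a model in which all substitution instances of $\gl$ are true at all points. A \emph{Grzegorczyk model} is a reflexive model in which the same holds for $\grz$.
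\end{defn}

No well-foundedness is assumed in these models, but definable sets have enough maximal points. From now on $\Sigma$ is a finite set of formulas closed under subformulas, and $\ell(x)=\{\psi\in\Sigma\mid x\vDash\psi\}$.

\begin{lem}\label{lem:maxGL}
If a cone $X$ of a L\"ob model refutes $\gamma$, then there is $x\in X$ with $x\not\vDash\gamma$ and $x\vDash\B\gamma$.
\end{lem}

\begin{proof}
Otherwise $\B\gamma\to\gamma$ is true throughout $X$. As $X$ is a cone, so is $\B(\B\gamma\to\gamma)$. Hence so are $\B\gamma$ and $\gamma$, a contradiction.
\end{proof}

\begin{lem}\label{lem:maxGrz}
If a cone $X$ of a Grzegorczyk model refutes $\gamma$, then some cone $Y\subseteq X$ refutes $\gamma$ and has the following property:
\begin{equation}\label{eq:grz}
\text{if }y\in Y,\ yQz,\text{ and }z\not\vDash\gamma,\text{ then }y\not\vDash\gamma\text{ and }\ell(y)\subseteq\ell(z).
\end{equation}
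\end{lem}

\begin{proof}
Let $\psi$ be any formula, let $\pi=\psi\vee\gamma$, and consider the cone $X'=\{x\in X\mid x\vDash\B(\pi\to\B\pi)\}$. We claim that $X'$ refutes $\gamma$. If not, then $\B(\pi\to\B\pi)\to\pi$ is true throughout $X$, and by $\grz$ so is $\pi$. But then $X'=X$, and $X$ refutes $\gamma$.

Apply the claim successively to all $\psi\in\Sigma\cup\{\bot\}$. We obtain a cone $Y$ refuting $\gamma$ in which, by reflexivity, all the formulas $(\psi\vee\gamma)\to\B(\psi\vee\gamma)$ are true. The case $\psi=\bot$ gives the first conclusion of \eqref{eq:grz}, and the cases $\psi\in\Sigma$ give the second.
\end{proof}

\subsection{The translation $\ISf+\grz\to\IGL$}

We will prove the following two statements as Theorems~\ref{thm:fmpGL} and~\ref{thm:fmpGrz}. A formula refuted in a L\"ob model is refuted in a finite $\IGL$-frame. A formula refuted in a Grzegorczyk model is refuted in the reflexive closure of a finite $\IGL$-frame. Granting these, we can characterize both logics.

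\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[]
\item $\IKf+\gl\vdash\varphi$ iff $\varphi\in\IGL$ iff $\varphi$ is valid in all finite $\IGL$-frames.
\item $\ISf+\grz\vdash\varphi$ iff $\varphi^s\in\IGL$ iff $\varphi$ is valid in $\mathfrak F^r$ for all finite $\IGL$-frames $\mathfrak F$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each item, the implications from left to right follow from Theorem~\ref{thm:canonical}(1), Lemma~\ref{lem:sound}, and \eqref{eq:split}. If $\varphi$ is not provable, then by Theorem~\ref{thm:canonical}(2) it is refuted in a L\"ob model in case (1), and in a Grzegorczyk model in case (2). So the third condition fails by Theorem~\ref{thm:fmpGL} or Theorem~\ref{thm:fmpGrz}.
\end{proof}

\section{The construction}\label{sec:construction}

Fix a model on $(W,\le,R)$ that is either a L\"ob model (the \emph{strict case}) or a Grzegorczyk model (the \emph{reflexive case}).

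\subsection{Trees}

By a \emph{tree} we mean a finite rooted tree, taken up to isomorphism, in which each node $u$ has a label $\ell(u)\subseteq\Sigma$. We write $u\prec v$ if $v$ is a proper descendant of $u$, and $T|u$ for the subtree of $T$ with root $u$. The subtrees at the children of the root are the \emph{branches} of $T$. The tree with root label $t$ and branches $S_1,\dots,S_k$ is denoted by $t[S_1,\dots,S_k]$. By $T+S$ we denote $T$ with a copy of $S$ attached as an additional branch. For a finite set $\cS$ of trees, $T+\cS$ is the result of attaching each member of $\cS$ in this way.

\begin{defn}
A \emph{step} $f:T\to T'$ is a map of nodes that sends the root to the root, preserves $\prec$, and satisfies $\ell(u)\subseteq\ell(fu)$ for all $u$. It is \emph{exact at $u$} if $\ell(u)=\ell(fu)$, and \emph{exact} if it is exact at all nodes.
\end{defn}

Steps compose, and they need not be injective. For $T=t[S_1,\dots,S_k]$ and a node $v$ of $T$, define by recursion
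\begin{align*}
T^+&=\textstyle\bigwedge t\wedge\bigwedge_i\D S_i^+,\\
T^-&=\textstyle T^+\to\big(\bigvee(\Sigma\setminus t)\vee\bigvee_i\B S_i^-\big),\\
T^v&=\begin{cases}T^+\to\bigvee(\Sigma\setminus t)&\text{if $v$ is the root,}\\ T^+\to\B S_i^v&\text{if $v$ lies in $S_i$.}\end{cases}
\end{align*}
The formula $T^v$ is essentially the usual reading of a nested sequent whose only conclusion is at $v$ (see \cite{Strassburger}).

\begin{defn}
\begin{enumerate}
\item[]
\item The tree $T=t[S_1,\dots,S_k]$ is \emph{anchored at} $x\in W$ if $x\vDash T^+$, $\ell(x)=t$, and each $S_i$ is anchored at some point of $Q(x)$.
\item For $X\subseteq W$, let $\cA(X)$ be the set of trees anchored at points of $X$, and let
\[
\cR(X)=\{(T,v)\mid v\text{ is a node of $T$ and $X$ refutes }T^v\}.
\]
We abbreviate $\cR(\{x\})$ to $\cR(x)$.
\item A tree $T$ is \emph{$X$-admissible} if $(T,v)\in\cR(X)$ for every node $v$ of $T$.
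\end{enumerate}
\end{defn}

Note that the points witnessing admissibility may be different for different nodes. By persistence, $x\le y$ implies $\cR(y)\subseteq\cR(x)$. Induction on $T$ shows that
\begin{equation}\label{eq:anchor}
x\not\vDash T^-\quad\text{iff}\quad T\text{ is anchored at some }y\ge x.
\end{equation}

\subsection{Auxiliary lemmas}

Let $u$ be a node of $T$ other than the root. Unfolding the definitions along the path to $u$, and using transitivity of $R$ and $Q$, we obtain:
\begin{itemize}
\item[(U1)] if $x\vDash T^+$, then $x\vDash\D(T|u)^+$;
\item[(U2)] if $T$ is anchored at $x$, then $T|u$ is anchored at a point of $Q(x)$;
\item[(U3)] if $v$ lies in $T|u$ and $x\not\vDash T^v$, then there is $y\ge x$ such that $y\vDash T^+$ and $Q(y)$ refutes $(T|u)^v$.
\end{itemize}

\begin{lem}\label{lem:mono}
Let $f:T\to H$ be an exact step.
\begin{enumerate}
\item If $x\vDash H^+$, then $x\vDash T^+$.
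\item If $H$ is anchored at $x$, then so is $T$.
\item If $x\not\vDash H^{fv}$, then $x\not\vDash T^v$.
\end{enumerate}
\end{lem}

\begin{proof}
The two roots have the same label. On each branch $S$ of $T$, the map $f$ restricts to an exact step $S\to H|u$, where $u$ is not the root of $H$. So (1) follows by induction on $T$ from (U1). Given (1), items (2) and (3) follow in the same way from (U2) and (U3).
\end{proof}

We use Kruskal's theorem \cite{Kruskal} in the following form. For each infinite sequence $T_0,T_1,\dots$ of finite rooted trees labeled from a finite set, there are $i<j$ and a map $T_i\to T_j$ preserving labels and $\prec$. By recording in the labels which node is the root, we can take the map to be an exact step. If one node of each $T_i$ is marked, we can likewise ensure that the mark is preserved.

\begin{lem}\label{lem:wf}
\begin{enumerate}
\item[]
\item There is no infinite strictly decreasing sequence of sets of the form $\cA(X)$, or of the form $\cR(X)$.
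\item Every set of trees has finitely many members $N_1,\dots,N_k$ such that each of its members admits an exact step from some $N_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $\cA(X_0)\supsetneq\cA(X_1)\supsetneq\cdots$, and pick $T_i\in\cA(X_i)\setminus\cA(X_{i+1})$. There is an exact step $T_i\to T_j$ with $i<j$. Since $T_j\in\cA(X_{i+1})$, Lemma~\ref{lem:mono}(2) gives $T_i\in\cA(X_{i+1})$, a contradiction. For $\cR$, use marked nodes and Lemma~\ref{lem:mono}(3).

(2) Otherwise we could choose an infinite sequence of members, none of which admits an exact step from an earlier one.
\end{proof}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[]
\item A tree anchored at $x$ is $\{x\}$-admissible.
\item If $x\vDash T^+$ and $(S,v)\in\cR(Q(x))$, then $(T+S,v)\in\cR(x)$.
\item Let $T$ be $W$-admissible. Then each label of $T$ is $\ell(x)$ for some $x\in W$. If $u\prec v$ in $T$ and $\B\psi\in\ell(u)$, then $\psi,\B\psi\in\ell(v)$. If $u\prec v$, $\D\psi\in\Sigma$, and $\psi$ or $\D\psi$ is in $\ell(v)$, then $\D\psi\in\ell(u)$.
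\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $T$ be anchored at $x$. If $v$ is the root, then $x\not\vDash T^v$ by definition. If $v$ lies in a branch $S$, then $Q(x)$ refutes $S^v$ by induction, so again $x\not\vDash T^v$.

(2) Since $S^v$ is an implication with antecedent $S^+$, there is $z\in Q(x)$ with $z\vDash S^+$ and $z\not\vDash S^v$. Take $y$ with $x\le yRz$. Then $y\vDash(T+S)^+$ and $y\not\vDash\B S^v$.

(3) By (U3), subtrees of $T$ are $W$-admissible, so it suffices to treat the case where $u$ is the root. As $T^u$ is refuted, there is $x\vDash T^+$ with $\ell(x)=\ell(u)$. This gives the first claim, and the last one follows by (U1). By (U3), applied to the subtree $T|v$, there are $y\vDash T^+$ and $z\in Q(y)$ with $\ell(z)=\ell(v)$. This gives the claim about $\B\psi$.
\end{proof}

\subsection{Selecting witnesses}

Let $u\lhd v$ stand for $u\prec v$ in the strict case, and for ``$u\prec v$ or $u=v$'' in the reflexive case.

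\begin{defn}
A tree is \emph{saturated} if for each node $u$ and each $\D\psi\in\ell(u)$ there is $v$ with $u\lhd v$ and $\psi\in\ell(v)$.
\end{defn}

\begin{lem}\label{lem:sat}
At every point $x\in W$ some saturated tree is anchored.
\end{lem}

\begin{proof}
We use induction on the number of formulas of the form $\D\chi$ in $\ell(x)$. Apply Lemma~\ref{lem:wf}(2) to the set of trees $S$ with $x\not\vDash\D S^+$, and put
\[
\varepsilon=\textstyle\bigvee_i(N_i^+\vee\D N_i^+).
\]
Since $R$ is transitive, no point of $R(x)$ satisfies $\varepsilon$. Moreover, every $z\in W$ with $z\not\vDash\varepsilon$ has the following properties:
\begin{itemize}
\item[(a)] no point of $R(z)$ satisfies $\varepsilon$;
\item[(b)] $z\vDash S^+$ implies $x\vDash\D S^+$, for every tree $S$;
\item[(c)] every $\D\chi\in\ell(z)$ belongs to $\ell(x)$.
\end{itemize}
Here (a) holds by transitivity. For (b), if $x\not\vDash\D S^+$, then there is an exact step $N_i\to S$, so $z\vDash S^+$ would give $z\vDash N_i^+$ by Lemma~\ref{lem:mono}(1). For (c), take $z'\in R(z)$ satisfying $\chi$. By (a), we can apply (b) to $z'$ and the one-node tree labeled $\{\chi\}$.

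Let $\D\psi\in\ell(x)$. Then the cone $Q(x)$ refutes $\gamma=\psi\to\varepsilon$. We will find $z\in Q(x)$ with $z\vDash\psi$ and $z\not\vDash\varepsilon$, and a saturated tree $S_\psi$ anchored at $z$.

\smallskip
\noindent\underline{Strict case}: By Lemma~\ref{lem:maxGL} and persistence, there is $z\in Q(x)$ that satisfies $\psi$ and $\B\gamma$ but not $\varepsilon$. By (a), $z\not\vDash\D\psi$. By (c), the inductive hypothesis applies to $z$ and provides $S_\psi$.

\smallskip
\noindent\underline{Reflexive case}: Take $Y\subseteq Q(x)$ as in Lemma~\ref{lem:maxGrz}. Among the points of $Y$ that satisfy $\psi$ but not $\varepsilon$, choose $z$ with $\ell(z)$ maximal under inclusion. For each $\D\chi\in\ell(z)$ with $\chi\notin\ell(z)$, choose $z_\chi\in R(z)$ satisfying $\chi$.

We claim that $z_\chi\not\vDash\D\psi$. Suppose that $z'\in R(z_\chi)$ satisfies $\psi$. By (a), $z'\not\vDash\varepsilon$, so $z'\not\vDash\gamma$. Then \eqref{eq:grz} gives $\ell(z)\cup\ell(z_\chi)\subseteq\ell(z')$, contrary to the choice of $z$. This proves the claim. By (a) and (c), the inductive hypothesis now gives a saturated tree anchored at each $z_\chi$. Let $S_\psi$ have these trees as branches and $\ell(z)$ as root label. It is saturated, and it is anchored at $z$ because $z_\chi\in R(z)$.

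\smallskip
In both cases $x\vDash\D S_\psi^+$ by (b). So the tree with root label $\ell(x)$ and branches $S_\psi$, for $\D\psi\in\ell(x)$, is saturated and anchored at $x$.
\end{proof}

\begin{remark}
This is where we use the idea of the $\to$-step in \cite[\S5.1]{BBI}. The witness $z$ for $\D\psi$ is only a $Q$-successor of $x$, yet it becomes a child of $x$ in the tree. Choosing it among the points refuting $\varepsilon$ ensures that the new branch asserts nothing that is not already true at $x$.
\end{remark}

\begin{lem}\label{lem:realize}
\begin{enumerate}
\item[]
\item If $x\vDash H^+$, then there is a step from $H$ to a saturated tree anchored at $x$.
\item If $(H,v)\in\cR(x)$, then there are $y\ge x$ with $y\vDash H^+$ and a step, exact at $v$, from $H$ to a saturated tree anchored at $y$.
\end{enumerate}
\end{lem}

\begin{proof}
If $yRz$ and the saturated trees $T$ and $S$ are anchored at $y$ and $z$, respectively, then $T+S$ is saturated and anchored at $y$. We use this in both parts, arguing by induction on $H$.

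(1) For each branch $S_i$ of $H$ there is $z_i\in R(x)$ with $z_i\vDash S_i^+$, and hence a step from $S_i$ to a saturated tree $S_i'$ anchored at $z_i$. Attach all the $S_i'$ to the tree that Lemma~\ref{lem:sat} provides for $x$.

(2) If $v$ is the root, choose $y\ge x$ with $y\vDash H^+$ and $\ell(y)=\ell(v)$, and apply (1). Suppose $v$ lies in the branch $S$. There are $x'\ge x$ satisfying $H^+$ and $z\in Q(x')$ refuting $S^v$. By induction there is a step $g:S\to S'$, exact at $v$, where $S'$ is saturated and anchored at some $z'\ge z$. Since $z'\in Q(x')$, there is $y$ with $x'\le yRz'$. Then $y\vDash H^+$, so (1) gives a step $f:H\to T$ with $T$ saturated and anchored at $y$. The required step $H\to T+S'$ is $g$ on $S$ and $f$ elsewhere.
\end{proof}

\subsection{Truth lemma}

\begin{defn}
\begin{enumerate}
\item[]
\item A \emph{defect} of $T$ is a pair $(u,\chi)$, where $u$ is a node and $\chi\in\Sigma\setminus\ell(u)$ has the form $\psi\to\psi'$ or $\B\psi$.
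\item A step $f:T\to T'$ \emph{repairs} $(u,\chi)$ \emph{with witness} $w$ if either
\begin{itemize}
\item $\chi=\psi\to\psi'$, $w=fu$, $\psi\in\ell(w)$, and $\psi'\notin\ell(w)$; or
\item $\chi=\B\psi$, $fu\lhd w$, and $\psi\notin\ell(w)$.
\end{itemize}
\item A family of saturated trees is \emph{closed} if each defect of each member is repaired by a step to a member.
\item A tree is \emph{completable over} $X\subseteq W$ if it belongs to a finite closed family of $X$-admissible trees.
\end{enumerate}
\end{defn}

Unions of closed families are closed, and a tree completable over $X$ is completable over every superset of $X$. If $f$ repairs a defect with witness $w$, and $g$ is a step exact at $w$, then $gf$ repairs the same defect with witness $gw$.

\begin{lem}[Truth Lemma]\label{lem:truth}
Let $\cF$ be a nonempty finite closed family of $W$-admissible trees. There are a finite $\IGL$-frame $\mathfrak F$ and a valuation such that each label occurring in $\cF$ is the set of formulas of $\Sigma$ true at some point. Here truth is evaluated in $\mathfrak F$ in the strict case and in $\mathfrak F^r$ in the reflexive case.
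\end{lem}

\begin{proof}
Consider the pairs $(T,u)$, where $T\in\cF$ and $u$ is a node of $T$. Put $(T,u)\le_0(T',u')$ if some step $T\to T'$ sends $u$ to $u'$, and put $(T,u)R_0(T,v)$ if $u\prec v$. Then $\le_0$ is a quasi-order. Conditions (F1) and (F2) hold because steps are defined on all nodes and preserve $\prec$. Along $\le_0$ neither the label nor the depth of a node decreases, and along $R_0$ the depth increases.

Identify $\le_0$-equivalent pairs. Each class $a$ has a well-defined label $\ell(a)$ and a well-defined depth. Let $\mathfrak F$ be the resulting poset, equipped with the transitive closure of the image of $R_0$. Conditions (F1) and (F2) pass to the image and then to its transitive closure. Depth is bounded and increases along the composite relation, so $\mathfrak F$ is a finite $\IGL$-frame.

Make a letter $p$ true at $a$ iff $p\in\ell(a)$. We show by induction on $\chi\in\Sigma$ that $a\vDash\chi$ iff $\chi\in\ell(a)$. By Lemma~\ref{lem:basic}(3), each label is $\ell(x)$ for some $x\in W$, which settles the cases of $\bot$, $\wedge$, and $\vee$.

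If $\psi\to\psi'\in\ell(a)$, then every label above $a$ contains this formula and is closed under modus ponens, so $a\vDash\psi\to\psi'$. If $\B\psi\in\ell(a)$, then by Lemma~\ref{lem:basic}(3) the label of every successor of $a$ along the composite relation of $\mathfrak F$ contains $\psi$. In the reflexive case we also have $\psi\in\ell(a)$. So $a\vDash\B\psi$. If an implication or a $\B$-formula of $\Sigma$ is not in $\ell(a)$, then it is false at $a$ because $\cF$ is closed.

Finally, $\D\psi\in\ell(a)$ implies $a\vDash\D\psi$ by saturation. The converse follows from Lemma~\ref{lem:basic}(3), together with the fact that in the reflexive case $\psi\in\ell(a)$ implies $\D\psi\in\ell(a)$.
\end{proof}

\subsection{Combining branches}

The next proposition is the main step of both proofs. It builds a finite closed family for a tree out of finite closed families for its branches.

\begin{prop}\label{prop:combine}
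Let $X$ be a cone, let $x\in X$, and let $T$ be a saturated tree anchored at $x$, with root $r$. Suppose that:
\begin{itemize}
\item[(i)] each branch of $T$ is completable over $Q(x)$;
\item[(ii)] for each defect $(r,\B\psi)$ of $T$ that the identity step does not repair, there is a tree completable over $Q(x)$ whose root label omits $\psi$;
\item[(iii)] if $y\ge x$ and $\cR(y)\subsetneq\cR(x)$, then each saturated tree anchored at $y$ is completable over $X$.
\end{itemize}
Then $T$ is completable over $X$.
\end{prop}

\begin{proof}
Let $\cG$ be a finite closed family of $Q(x)$-admissible trees that contains the branches of $T$ and one tree as in (ii) for each defect mentioned there. Call a tree $S$ \emph{harmless} if
\[
(H,v)\in\cR(x)\quad\text{implies}\quad(H+S,v)\in\cR(x)
\]
for all trees $H$ and all nodes $v$ of $H$. If $y\vDash\D S^+$ and $y\not\vDash H^v$, then $y\not\vDash(H+S)^v$ by persistence. Therefore,
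\begin{equation}\label{eq:harmless}
\text{if }y\vDash\D S^+\text{ and }\cR(y)=\cR(x),\text{ then $S$ is harmless.}
\end{equation}
Taking $y=x$, we see that the branches of $T$ are harmless. Put
\[
\cF_0=\{T+\cS\mid\cS\text{ is a set of harmless members of }\cG\}.
\]
This is a finite family of saturated trees, and it contains $T$. Applying Lemma~\ref{lem:basic}(2) and then attaching the members of $\cS$ one at a time, we obtain
\begin{equation}\label{eq:attach}
(T+\cS+S,v)\in\cR(x)\quad\text{for all $T+\cS\in\cF_0$, $S\in\cG$, and nodes $v$ of $S$.}
\end{equation}
It follows that each $T+\cS\in\cF_0$ is $\{x\}$-admissible. Indeed, for a node of $T$ use Lemma~\ref{lem:basic}(1) and harmlessness. For a node of $S\in\cS$ use \eqref{eq:attach} with $\cS\setminus\{S\}$ in place of $\cS$.

Let $(u,\chi)$ be a defect of some $U=T+\cS\in\cF_0$. We claim that it is repaired by a step to a tree that belongs to $\cF_0$ or is completable over $X$. We may assume that the identity step does not repair it.

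\smallskip
\noindent\underline{Case 1: $u\ne r$, or $\chi$ is a $\B$-formula}.
We first find $S'\in\cG$ and a step $f:U\to U+S'$ that repairs the defect with a witness $w$ in $S'$. If $u\neq r$, then $u$ lies in a branch $S$ of $U$, and $S\in\cG$. As $\cG$ is closed, the defect is repaired by a step $S\to S'$ with $S'\in\cG$. We extend this step by the identity on the rest of $U$. If $u=r$, we take $S'$ from (ii), let $f$ be the inclusion, and let $w$ be the root of $S'$.

If $S'$ is harmless, then there is an exact step from $U+S'$ to $T+(\cS\cup\{S'\})\in\cF_0$, and we compose $f$ with it.

Suppose $S'$ is not harmless. By \eqref{eq:attach} and Lemma~\ref{lem:realize}(2), there is a step $g:U+S'\to U'$, exact at $w$, where $U'$ is saturated and anchored at some $y\ge x$ with $y\vDash\D(S')^+$. By \eqref{eq:harmless}, $\cR(y)\subsetneq\cR(x)$. So $U'$ is completable over $X$ by (iii), and $gf$ repairs the defect.

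\smallskip
\noindent\underline{Case 2: $u=r$ and $\chi=\psi\to\psi'$}.
Here $x\not\vDash\psi\to\psi'$, so $\psi'\notin\ell(x)$. Since the identity does not repair the defect, $\psi\notin\ell(x)$. Choose $x'\ge x$ satisfying $\psi$ but not $\psi'$, and let $H$ be $U$ with its root label enlarged to $\ell(x')$. The identity on nodes is a step $U\to H$ repairing the defect with witness $r$.

The one-node tree labeled $\ell(x')$, paired with its root, belongs to $\cR(x)$. All branches of $H$ are harmless, so $(H,r)\in\cR(x)$. By Lemma~\ref{lem:realize}(2), there is a step $H\to U'$, exact at $r$, where $U'$ is saturated and anchored at some $y\ge x$ with $y\vDash\psi$. Since $\psi\notin\ell(x)$, we have $(T,r)\in\cR(x)\setminus\cR(y)$. So $U'$ is completable over $X$ by (iii), and the composite step $U\to U'$ repairs the defect.

\smallskip
This proves the claim. The members of $\cF_0$ have finitely many defects, so only finitely many trees $U'$ were used. For each of them, add to $\cF_0$ a finite closed family of $X$-admissible trees containing it. The union is a finite closed family of $X$-admissible trees containing $T$.
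\end{proof}

\section{The finite model property of $\IGL$}\label{sec:IGL}

In this section we are in the strict case. We use two nested inductions, both justified by Lemma~\ref{lem:wf}(1). The set $\cA$ decreases when we pass to branches, and the set $\cR$ decreases when we return to the model.

\begin{lem}\label{lem:termGL}
For every cone $X$, each saturated tree in $\cA(X)$ is completable over $X$.
\end{lem}

\begin{proof}
Assume that the statement holds for all cones $Z$ with $\cA(Z)\subsetneq\cA(X)$, and let $T_0\in\cA(X)$ be saturated. By \eqref{eq:anchor}, Lemma~\ref{lem:maxGL}, and persistence, $T_0$ is anchored at some $x_0\in X$ with $x_0\vDash\B T_0^-$. For each $x\ge x_0$ we have $Q(x)\subseteq X$ and $T_0\notin\cA(Q(x))$. So the statement holds for the cone $Q(x)$.

We show by induction on $\cR(x)$ that, for all $x\ge x_0$, each saturated tree $T$ anchored at $x$ is completable over $X$. It suffices to check the hypotheses of Proposition~\ref{prop:combine}. The branches of $T$ are saturated and belong to $\cA(Q(x))$, which gives (i). If $\B\psi\in\Sigma\setminus\ell(x)$, then some $z\in Q(x)$ refutes $\psi$. By Lemma~\ref{lem:sat} a saturated tree is anchored at $z$, which gives (ii). Finally, (iii) follows from the hypothesis of the inner induction.

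Taking $x=x_0$ and $T=T_0$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:fmpGL}
A formula refuted in a L\"ob model is refuted in a finite $\IGL$-frame. In particular, $\IGL$ has the finite model property.
\end{theorem}

\begin{proof}
Let $x\not\vDash\varphi$, and let $\Sigma$ be the set of subformulas of $\varphi$. By Lemma~\ref{lem:sat}, a saturated tree is anchored at $x$, and its root label omits $\varphi$. By Lemma~\ref{lem:termGL}, this tree is completable over $W$. Now apply Lemma~\ref{lem:truth}. The second statement follows because every model on an $\IGL$-frame is a L\"ob model.
\end{proof}

\begin{cor}\label{cor:decGL}
$\IGL$ is decidable.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(1), each formula either has a proof in $\IKf+\gl$ or has a countermodel on a finite $\IGL$-frame, and not both. Proofs and finite countermodels can be effectively enumerated, so we search for both at once.
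\end{proof}

\begin{remark}
It also follows that $\IGL=\bigcap_{n\ge1}(\IKf+\B^n\bot)$. Indeed, every finite $\IGL$-frame validates some $\B^n\bot$. Conversely, the model that Theorem~\ref{thm:canonical}(2) provides for $\IKf+\B^n\bot$ has no $Q$-path of $n$ steps, so it is based on an $\IGL$-frame.
\end{remark}

\section{The finite model property of $\IGrz$}\label{sec:IGrz}

We now turn to the reflexive case. Here $x\in Q(x)$, so passing to branches need not decrease $\cA$. We will arrange that it does decrease for branches whose root label differs from that of the tree. Repetitions of the root label will be removed first and restored afterwards by means of the next lemma.

For a tree $S$ with root label $s$, let $\widehat S=s[S]$.

\begin{lem}\label{lem:pad}
If $S$ is completable over a cone $X$, then so is $\widehat S$.
\end{lem}

\begin{proof}
Let $\cF$ be a finite closed family of $X$-admissible trees. We show that $\{\widehat S\mid S\in\cF\}$ is another one. Its members are clearly saturated.

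Each step $f:S\to S'$ extends to a step $\widehat f:\widehat S\to\widehat{S'}$, and $\widehat f$ repairs every defect that $f$ repairs. The new root has the same defects as the old one. If $f$ repairs a defect at the old root, then $\widehat f$ also repairs the corresponding defect at the new root. So the family is closed.

For admissibility, let $v$ be a node of $S\in\cF$. There is $y\in X$ that satisfies $S^+$ and refutes the consequent of $S^v$. By reflexivity, $y\vDash\widehat S^+$ and $y\not\vDash\B S^v$, so $(\widehat S,v)\in\cR(X)$. When $v$ is the root of $S$, we have $\ell(y)=\ell(v)$, so the same point $y$ serves for the new root.
\end{proof}

\begin{lem}\label{lem:termGrz}
For every cone $X$, each saturated tree in $\cA(X)$ is completable over $X$.
\end{lem}

\begin{proof}
We again use induction on $\cA(X)$. Let $T_0\in\cA(X)$ be saturated, with root label $t$. Apply Lemma~\ref{lem:maxGrz} to $\gamma=T_0^-$ to obtain a cone $Y\subseteq X$. By \eqref{eq:anchor}, $T_0$ is anchored at some $x_0\in Y$. Put
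\[
Z=\{y\in Y\mid y\vDash T_0^-\}.
\]
By \eqref{eq:grz}, $Z$ is a cone. As $T_0\notin\cA(Z)$, the statement of the lemma holds for all cones contained in $Z$. Moreover,
\begin{equation}\label{eq:label}
\ell(z)=t\quad\text{for all }z\in Q(x_0)\setminus Z.
\end{equation}
Indeed, $t=\ell(x_0)\subseteq\ell(z)$ by \eqref{eq:grz}. By \eqref{eq:anchor}, $T_0$ is anchored at some $z'\ge z$, so $\ell(z)\subseteq\ell(z')=t$.

We show by induction on $\cR(x)$ that, for all $x\ge x_0$, each saturated tree $T$ anchored at $x$ is completable over $X$. If $x\in Z$, this follows from the outer induction. So let $x\notin Z$. By reflexivity $x\in Q(x_0)$, and hence $\ell(x)=t$.

Let $P$ be the set of nodes $u$ of $T$ such that $u$ and all its ancestors have label $t$. Let $S_1,\dots,S_k$ be the subtrees at the $\prec$-minimal nodes outside $P$, and put $T^\flat=t[S_1,\dots,S_k]$. The inclusion $T^\flat\to T$ is an exact step, so $T^\flat$ is anchored at $x$ by Lemma~\ref{lem:mono}(2). It is saturated, because a witness in $P$ for a $\D$-formula at the root can be replaced by the root itself.

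We check the hypotheses of Proposition~\ref{prop:combine} for $T^\flat$. Each $S_i$ is saturated, is anchored at a point of $Q(x)\subseteq Q(x_0)$, and has root label different from $t$. By \eqref{eq:label}, that point lies in the cone $Z\cap Q(x)$. So $S_i$ is completable over this cone, and (i) holds. For (ii), let $\B\psi\in\Sigma\setminus t$. If $\psi\notin t$, the identity repairs the defect. Otherwise take $z\in Q(x)$ refuting $\psi$. Then $\ell(z)\ne t$, so $z\in Z\cap Q(x)$, and the tree that Lemma~\ref{lem:sat} provides for $z$ is as required. Condition (iii) follows from the hypothesis of the inner induction. Thus $T^\flat$ is completable over $X$.

Let $n$ be the greatest depth of a node of $P$, and let $T'$ be obtained from $T^\flat$ by applying the operation $S\mapsto\widehat S$ exactly $n$ times. By Lemma~\ref{lem:pad}, $T'$ belongs to a finite closed family $\cF$ of $X$-admissible trees. The tree $T'$ is a chain of $n+1$ nodes labeled $t$, with $S_1,\dots,S_k$ attached to the last one. Define $e:T\to T'$ by sending each node of $P$ to the node of the chain at the same depth, and each $S_i$ to its copy. Then $e$ is an exact step.

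If $(u,\chi)$ is a defect of $T$, then $(eu,\chi)$ is a defect of $T'$. It is repaired by a step $f$ to a member of $\cF$, and $fe$ repairs $(u,\chi)$. Since $T$ is $X$-admissible by Lemma~\ref{lem:basic}(1), the family $\cF\cup\{T\}$ shows that $T$ is completable over $X$.

Taking $x=x_0$ and $T=T_0$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:fmpGrz}
A formula refuted in a Grzegorczyk model is refuted in $\mathfrak F^r$ for some finite $\IGL$-frame $\mathfrak F$. In particular, $\IGrz$ has the finite model property.
\end{theorem}

\begin{proof}
Argue as for Theorem~\ref{thm:fmpGL}, using Lemma~\ref{lem:termGrz} in place of Lemma~\ref{lem:termGL}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Since the splitting translation is computable, Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:decGL} yield:

\begin{cor}
$\IGrz=\ISf+\grz$, and this logic is decidable.
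\end{cor}

\begin{remark}
The outcome differs from the monadic case. There, Grzegorczyk's axiom has to be supplemented by Casari's formula before splitting becomes faithful \cite{BBI}. Over $\ISf$ the axiom $\grz$ suffices, although it does not mention $\D$.
\end{remark}

\end{document}
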